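\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Av}{\mathbb{E}_z}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\eps}{\varepsilon}
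\newcommand{\EH}{\mathrm{EH}}
\newcommand{\GEH}{\mathrm{GEH}}
\newcommand{\DHL}{\mathrm{DHL}}
\newcommand{\Kob}{\mathrm{Kob}}

\title{The generalized Elliott--Halberstam conjecture, and CM elliptic curves with reductions of nearly prime order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $E$ be an elliptic curve over $\Q$. A conjecture of Koblitz, as refined by Zywina, predicts that for a suitable integer $t$ the number $|E(\F_p)|/t$ is prime for infinitely many primes $p$. This is not known for any $E$ and $t$. For curves with complex multiplication (CM), Iwaniec and Jim\'enez Urroz obtained the corresponding statement with ``prime'' weakened to ``at most two prime factors''.

We show that the generalized Elliott--Halberstam conjecture for imaginary quadratic fields implies the prediction for all but finitely many CM curves over $\Q$, with $t$ bounded by an absolute constant. For each of the CM discriminants $-43$, $-67$, $-163$ one may take $t\in\{1,4\}$, with at most one exceptional isogeny class. Under the same hypothesis, either $y^2=x^3+2$ has infinitely many amicable pairs of primes, or the order of $y^2=x^3+4$ modulo $p$ is three times a prime infinitely often. No parity-breaking hypothesis is assumed.
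\end{abstract}

\section{Introduction}

For an elliptic curve $E$ over $\Q$ and an integer $t\ge1$, let $\Kob[E,t]$ denote the assertion that
\[
|E(\F_p)|/t \ \text{ is a prime for infinitely many primes } p .
\]
It depends only on the isogeny class of $E$ over $\Q$. Koblitz \cite{koblitz} conjectured $\Kob[E,1]$, with an asymptotic formula, for curves with no evident obstruction. Zywina \cite{zywina} corrected the constant in that formula and extended the conjecture to all $t$. In particular, every $E$ is expected to satisfy $\Kob[E,t]$ for some $t$.

The problem is an elliptic counterpart of the twin prime conjecture, and no pair $(E,t)$ is known to satisfy $\Kob[E,t]$; see \cite[\S9]{zywina} and, more recently, \cite{ghlw}. Balog, Cojocaru and David \cite{bcd} proved the conjecture on average over curves. For an individual curve, sieve methods produce almost primes. David and Wu \cite{dw} reached eight prime factors for non-CM curves under the generalized Riemann hypothesis, and Cojocaru \cite{cojocaru} reached five unconditionally for a class of CM curves. In the CM case the number of factors was then lowered to two.

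\begin{theorem}[Iwaniec--Jim\'enez Urroz \cite{ij}]\label{ij-thm}
Let $E$ be the curve $y^2=x^3-x$. There are infinitely many primes $p\equiv1\pmod 4$ for which $|E(\F_p)|/8$ has at most two prime factors.
\end{theorem}

See \cite{urroz} for other CM curves, and \cite{lee} for recent work on this one. As with Chen's theorem, the step from two prime factors to one meets the parity problem. There is also conditional work: Dey, Saha, Sivaraman and Vatwani \cite{dssv} arrive at the conjectured constant for non-CM curves from an elliptic analogue of the Elliott--Halberstam conjecture together with a second conjecture about the orders $|E(\F_p)|$.

Our only hypothesis is the generalized Elliott--Halberstam conjecture $\GEH_K[\vartheta]$ for the CM field $K$ (Claim \ref{geh} below). It concerns the distribution of primes and of Dirichlet convolutions in residue classes, and it makes no reference to elliptic curves.

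\begin{theorem}[Main theorem]\label{main}
Assume $\GEH_K[\vartheta]$ for all $0<\vartheta<1$ and for the nine imaginary quadratic fields $K$ of class number one.
\begin{itemize}
\item[(i)] There is an explicit absolute constant $C$ such that every CM elliptic curve $E$ over $\Q$, outside at most $C$ isogeny classes, satisfies $\Kob[E,t]$ for some $t\le C$.
\item[(ii)] Let $D\in\{-43,-67,-163\}$. Every elliptic curve $E$ over $\Q$ with CM by $\Q(\sqrt D)$, outside at most one isogeny class, satisfies $\Kob[E,1]$ or $\Kob[E,4]$.
\end{itemize}
\end{theorem}

The curves with CM by a given field require the hypothesis only for that field. We stress that the theorem is conditional. It does not identify $t$ or the exceptional classes (presumably there are none), and it gives no asymptotic formula. On the other hand, we are not aware of an earlier deduction of any case of $\Kob[E,t]$ from a level of distribution alone. The heuristic in Section \ref{parity-sec} indicates that a sieve can remove neither the exceptional class in (ii) nor the choice between two values of $t$.

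The method also applies to specific curves. Following Silverman and Stange \cite{ss}, call two distinct primes $p,q$ of good reduction an \emph{amicable pair} for $E$ if $|E(\F_p)|=q$ and $|E(\F_q)|=p$. Their conjectures predict infinitely many such pairs for $y^2=x^3+2$, one example being $(13,19)$.

\begin{theorem}[Two explicit curves]\label{explicit}
Assume $\GEH_K[\vartheta]$ for $K=\Q(\sqrt{-3})$ and all $0<\vartheta<1$. Then (a) or (b) holds:
\begin{itemize}
\item[(a)] The curve $E: y^2=x^3+2$ has infinitely many amicable pairs. In particular $\Kob[E,1]$ holds.
\item[(b)] The curve $E': y^2=x^3+4$ satisfies $\Kob[E',3]$.
\end{itemize}
\end{theorem}

The point $(0,2)$ has order three on $E'$, so in both alternatives $t$ is as small as it can be.

The proofs have two parts. First we attach to two curves with the same CM field a triple of linear forms over $K$, arranged so that whichever two of the forms are prime, one of the curves has a reduction of nearly prime order. Systems of forms in which every pair yields the desired conclusion were used by Heath-Brown \cite{hb} and by Goldston, Graham, Pintz and Y{\i}ld{\i}r{\i}m \cite{ggpy} for the divisor function, and by Ford \cite{ford} for the equation $\varphi(n)=\varphi(n+k)$. The elliptic triple, and the verification of its local conditions, are the new ingredients here.

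Second, we need two primes in every admissible triple. For shifts of a rational integer this was deduced from the generalized Elliott--Halberstam conjecture by Polymath \cite{polymath}, who enlarged the support of the Maynard--Tao sieve \cite{maynard}. We carry that argument over to linear forms in $K$, quoting from \cite{polymath} two statements of real analysis. The Maynard--Tao sieve itself was extended to number fields in \cite{castillo}.

\subsection{Organization of the paper}

Section \ref{dist-sec} states the hypothesis. Section \ref{outline-sec} lists the main propositions and deduces Theorem \ref{main} from them. The statements about elliptic curves, including Theorem \ref{explicit}, are proved in Section \ref{cm-sec}. Section \ref{sieve-sec} contains the sieve asymptotics, and Section \ref{weight-sec} the choice of sieve weight. Section \ref{parity-sec} discusses the limits of the method.

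\subsection{Notation}

Throughout, $K$ is an imaginary quadratic field of class number one, with ring of integers $\OO$, unit group $U$ and norm $\N$. The residue of $\zeta_K$ at $1$ is $\rho$. Gothic letters denote non-zero ideals, $\fp$ is always prime, and $\PP$ is the set of prime ideals. The functions $\varphi,\mu,\tau$ are the Euler, M\"obius and divisor functions on ideals. For a function $f$ on ideals and $\xi\in\OO\setminus\{0\}$ we write $f(\xi)=f(\xi\OO)$.

The parameter $x$ tends to infinity, and \emph{fixed} means independent of $x$. Implied constants may depend on fixed quantities unless we say otherwise. We put $\log_x y=\log y/\log x$. For a compactly supported function $F$ on $[0,\infty)$, $S(F)$ is the supremum of its support.

\section{Distribution hypotheses}\label{dist-sec}

\begin{definition}[Discrepancy]
For a finitely supported function $f$ on ideals, set
\[
\Delta(f;\fq)=\max_{a\in(\OO/\fq)^\times}\Bigl|\sum_{\xi\equiv a\ (\fq)}f(\xi)-\frac1{\varphi(\fq)}\sum_{(\xi,\fq)=1}f(\xi)\Bigr|,
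\]
where $\xi$ runs over non-zero elements of $\OO$. For any $f$, set $\Delta^*(f;x,\fq)=\max_{y\le x}\Delta(f\one_{\N(\cdot)\le y};\fq)$.
\end{definition}

Up to a factor between $1$ and $6$, this is the usual discrepancy of $f$ in the ray classes modulo $\fq$. Let $0<\vartheta<1$ be fixed.

\begin{claim}[Elliott--Halberstam conjecture, {$\EH_K[\vartheta]$}]
For every fixed $A$,
\[
\sum_{\N\fq\le x^\vartheta}\Delta^*(\one_\PP;x,\fq)\ll x\log^{-A}x .
\]
\end{claim}

For $\vartheta<1/2$ this is a theorem of Huxley \cite{huxley}. It is expected for all $\vartheta<1$, and has been applied to CM curves by Barbulescu and Jouve \cite{bj}. The next statement is the analogue over $K$ of \cite[Claim 2.6]{polymath}, which goes back to \cite{bfi}. We need it only for bounded coefficients.

\begin{claim}[Generalized Elliott--Halberstam conjecture, {$\GEH_K[\vartheta]$}]\label{geh}
The claim $\EH_K[\vartheta]$ holds, and so does the following. Fix $\delta>0$. Let $M,M'\ge x^\delta$ with $MM'\le x$, and let $\alpha,\beta=O(1)$ be functions supported on the ideals with norm in $(M,2M]$ and $(M',2M']$ respectively. Suppose that
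\begin{equation}\label{sw}
\Delta^*(\beta\one_{(\cdot,\fr)=1};2M',\fq)\ll\tau(\fq\fr)^{O(1)}M'\log^{-A}x
\end{equation}
for every fixed $A$, uniformly in $\fq,\fr$. Then for every fixed $A$ the Dirichlet convolution $\alpha\star\beta$ satisfies
\[
\sum_{\N\fq\le x^\vartheta}\Delta^*(\alpha\star\beta;x,\fq)\ll x\log^{-A}x,
\]
with a constant depending only on the fixed quantities and on the constants in the hypotheses.
\end{claim}

We write $\GEH_K$ for the assertion that $\GEH_K[\vartheta]$ holds for all $\vartheta<1$.

A residue class modulo $\fq$ is a translate of a copy of the lattice $\OO$, rotated and scaled by $\sqrt{\N\fq}$. Hence it has $O(\sqrt{x/\N\fq}+1)$ points within distance $O(1)$ of any circle of radius $O(\sqrt x)$, and
\begin{equation}\label{lattice}
\#\{z\equiv a\ (\fq):\N z\le x\}=\frac{|U|\rho x}{\N\fq}+O\bigl(\sqrt{x/\N\fq}+1\bigr).
\end{equation}
In particular, if $f$ is supported on norms $O(x)$, then
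\begin{equation}\label{trivial}
\Delta(f;\fq)\ll\Bigl(\frac{x}{\varphi(\fq)}+1\Bigr)\sup|f| .
\end{equation}

\section{The main ingredients}\label{outline-sec}

Call three linear forms $L_j(z)=a_jz+b_j$ with coefficients in $\OO$ an \emph{admissible triple} if $a_j\ne0$, if $a_jb_k\ne a_kb_j$ for $j\ne k$, and if no prime ideal divides $L_1(z)L_2(z)L_3(z)$ for every $z\in\OO$.

\begin{claim}[Two primes in a triple, {$\DHL_K[3,2]$}]
For each admissible triple there are infinitely many $z\in\OO$ such that at least two of the norms $\N L_j(z)$ are rational primes.
\end{claim}

\begin{theorem}\label{dhl}
$\GEH_K$ implies $\DHL_K[3,2]$.
\end{theorem}

This is proved in Sections \ref{sieve-sec} and \ref{weight-sec}. To apply it we use the classical description of the reductions of a CM curve. Recall that the CM field of a curve over $\Q$ has class number one, and that the curve is isogenous over $\Q$ to one with CM by the maximal order.

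\begin{theorem}[Deuring; see {\cite[Chapter II, \S\S9--10]{silverman}}]\label{deuring}
Let $E/\Q$ have CM by $K$. There are a positive integer $m_E$, whose prime factors are the primes that are bad for $E$ or ramified in $K$, and a homomorphism $\eps_E:(\OO/m_E\OO)^\times\to U$, such that
\begin{equation}\label{order}
|E(\F_p)|=\N(\eps_E(\pi)\pi-1)
\end{equation}
whenever $\pi\in\OO$ and $p=\N\pi$ is a prime not dividing $m_E$. For inert $p\nmid m_E$ one has $|E(\F_p)|=p+1$.
\end{theorem}

We regard $\eps_E$ as a character of $\prod_\fp\OO_\fp^\times$, where $\OO_\fp$ is the completion at $\fp$. If $\eps_E=\eps_{E'}$, then $E$ and $E'$ have the same order modulo all large primes, so they are isogenous by Faltings' theorem \cite{faltings}.

Given a unit $v\ne1$ and a non-zero $s\in\OO$, consider the three forms
\begin{equation}\label{forms}
z,\qquad Y(z)=1+sz,\qquad X(z)=1+(1-v)sz .
\end{equation}
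Each pair of them is related by an identity of the shape appearing in \eqref{order}:
\begin{equation}\label{identities}
Y-1=sz,\qquad X-1=(1-v)sz,\qquad v^{-1}X-1=v^{-1}(1-v)Y .
\end{equation}

\begin{definition}
Let $E_1,E_2,E_3$ be curves over $\Q$ with CM by $K$, not necessarily distinct. We say that $(E_1,E_2,E_3)$ is \emph{$(v,s)$-compatible} if there are a positive integer $m$ divisible by $6$ and by each $m_{E_j}$, and an element $z_0\in\OO$, such that $z_0Y(z_0)X(z_0)$ is coprime to $m$ and
\begin{equation}\label{compat}
\eps_{E_1}(Y(z_0))=1,\qquad\eps_{E_2}(X(z_0))=1,\qquad\eps_{E_3}(X(z_0))=v^{-1}.
\end{equation}
\end{definition}

\begin{lemma}[Criterion for $\Kob$]\label{criterion}
Assume $\DHL_K[3,2]$. If $(E_1,E_2,E_3)$ is $(v,s)$-compatible, then at least one of
\[
\Kob[E_1,\N s],\qquad\Kob[E_2,\N((1-v)s)],\qquad\Kob[E_3,\N(1-v)]
\]
holds.
\end{lemma}

\begin{proof}
Substitute $z=z_0+mz'$ in \eqref{forms}. The resulting forms in $z'$ are pairwise non-proportional, and their values are coprime to $m$. A prime $\fp\nmid m$ has norm at least $5$, and each form has at most one root modulo $\fp$. So the triple is admissible. Hence one of the three pairs of forms in \eqref{forms} has both norms prime for infinitely many $z\equiv z_0\ (m)$. For these $z$ the relations \eqref{compat} remain true with $z$ in place of $z_0$. By \eqref{order} and \eqref{identities}:
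\begin{itemize}
\item if $\N z$ and $p=\N Y$ are prime, then $|E_1(\F_p)|=\N s\cdot\N z$;
\item if $\N z$ and $p=\N X$ are prime, then $|E_2(\F_p)|=\N((1-v)s)\cdot\N z$;
\item if $\N Y$ and $p=\N X$ are prime, then $|E_3(\F_p)|=\N(1-v)\cdot\N Y$.\qedhere
\end{itemize}
\end{proof}

It remains to find compatible triples, which is a local question. Put
\[
s_0=144\prod_{\ell\le2000,\ \ell\text{ prime}}\ell ,
\]
and let $\eps_E^\flat$ and $\eps_E^\sharp$ be the restrictions of $\eps_E$ to $\prod_{\fp\mid s_0}\OO_\fp^\times$ and $\prod_{\fp\nmid s_0}\OO_\fp^\times$ respectively. For $\fp\mid s_0$, Hensel's lemma shows that every element of $1+s_0\OO_\fp$ is a twelfth power. Since $|U|$ divides $12$,
\begin{equation}\label{flat}
\eps_E^\flat\ \text{ is a character of }\ (\OO/s_0\OO)^\times .
\end{equation}
The next two propositions are unconditional, and are proved in Section \ref{cm-sec}.

\begin{proposition}[General fields]\label{local-general}
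Let $E,E'$ have CM by $K$, and suppose that $\ker\eps_E^\sharp\not\subset\ker\eps_{E'}^\sharp$. Then $(E,E,E')$ is $(v,s_0)$-compatible for some unit $v\ne1$.
\end{proposition}

\begin{proposition}[Three special fields]\label{local-special}
Let $E,E'$ be non-isogenous curves over $\Q$ with CM by $\Q(\sqrt D)$, where $D\in\{-43,-67,-163\}$. Then some triple with entries in $\{E,E'\}$ is $(-1,1)$-compatible.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{dhl} we may use Lemma \ref{criterion}.

For (i), fix $K$, and call a curve with CM by $K$ exceptional if $\Kob[E,t]$ fails for every $t\le4s_0^2$. Since $\N(1-v)\le4$, Proposition \ref{local-general} shows that $\ker\eps^\sharp_E$ is the same for all exceptional $E$. The group $U$ is cyclic of order $2$, $4$ or $6$, so at most two $U$-valued characters have a given kernel. By \eqref{flat} there are at most $s_0^2$ possibilities for $\eps_E^\flat$. Thus the exceptional curves give at most $2s_0^2$ characters $\eps_E$, and so lie in at most $2s_0^2$ isogeny classes. Summing over the nine fields, we may take $C=18s_0^2$.

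For (ii), the cofactors in Lemma \ref{criterion} with $(v,s)=(-1,1)$ are $1,4,4$. By Proposition \ref{local-special}, two non-isogenous curves cannot both fail the conclusion.
\end{proof}

\section{Compatible triples of curves}\label{cm-sec}

\subsection{Proof of Proposition \ref{local-general}}

Take $s=s_0$ and $m=s_0m_Em_{E'}$. Let $T$ be the set of prime ideals that divide $m$ but not $s_0$. These do not divide $|U|$, so both $\eps^\sharp_E$ and $\eps^\sharp_{E'}$ factor through $\prod_{\fp\in T}(\OO/\fp)^\times$. By hypothesis this group has an element $\xi=(\xi_\fp)$ with
\[
\eps_E^\sharp(\xi)=1,\qquad\eps_{E'}^\sharp(\xi)=v^{-1}
\]
for some unit $v\ne1$. We use this $v$ in \eqref{forms}.

Let $\fp\in T$, and write $Q=\N\fp>2000$ and $k=|U|$. The group $U$ embeds in $(\OO/\fp)^\times$, so $k\mid Q-1$. We count the $z\in\OO/\fp$ for which $Y(z)$ and $\xi_\fp^{-1}X(z)$ are both non-zero $k$th powers. Their number is
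\[
\frac1{k^2}\sum_{\chi_1^k=\chi_2^k=1}\overline{\chi_2}(\xi_\fp)\sum_{z\in\OO/\fp}\chi_1(Y(z))\chi_2(X(z)),
\]
where all multiplicative characters vanish at $0$. The elements $s$, $v$ and $1-v$ are invertible modulo $\fp$, so $Y$ and $X$ have distinct roots. The inner sum is $Q-2$ when both characters are trivial. Otherwise it is a Jacobi sum up to a root of unity, and has absolute value at most $\sqrt Q$. The count is therefore at least $(Q-2-35\sqrt Q)/36>1$, and there is a solution $z_\fp\ne0$.

Choose $z_0$ congruent to $z_\fp$ modulo each $\fp\in T$, and to $1$ modulo $s_0$. Then $z_0Y(z_0)X(z_0)$ is coprime to $m$. Both $Y(z_0)$ and $X(z_0)$ are $1$ modulo $s_0$, so $\eps_E^\flat$ and $\eps_{E'}^\flat$ are trivial on them by \eqref{flat}. As $U$-valued characters are trivial on $k$th powers, we obtain
\[
\eps_E(Y(z_0))=1,\qquad\eps_E(X(z_0))=\eps_E^\sharp(\xi)=1,\qquad\eps_{E'}(X(z_0))=\eps_{E'}^\sharp(\xi)=v^{-1},
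\]
which is \eqref{compat}.\qed

\subsection{Proof of Proposition \ref{local-special}}

Here $U=\{\pm1\}$, the primes $2,3,5,7$ are inert, and $\OO$ is the only order of class number one in $K$. So $E$ and $E'$ have the same $j$-invariant, different from $0$ and $1728$, and $E'$ is the quadratic twist of $E$ by a fundamental discriminant $d$. Consequently $\eps_{E'}=\eps_E\chi$, where $\chi(\xi)=\chi_d(\N\xi)$ and $\chi_d$ is the Kronecker symbol. Since $\chi_D\circ\N$ is trivial and $|D|$ is prime, we may assume that $d$ is coprime to $D$. Also $d\ne1$, as the curves are not isogenous.

With $(v,s)=(-1,1)$ the forms \eqref{forms} are $Y-1$, $Y$ and $X=2Y-1$. Put $m=6|d|m_Em_{E'}$. It suffices to find $Y\in\OO$ with $Y(Y-1)(2Y-1)$ coprime to $m$ and
\begin{equation}\label{minus}
\chi(Y)=\chi(2Y-1)=-1 .
\end{equation}
Indeed, $\eps_E$ and $\eps_{E'}$ then take opposite values at $Y$, and also at $X$. So each condition in \eqref{compat} is met by one of the two curves.

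Write $\chi_d=\prod_{\ell\mid d}\psi_\ell$, where $\psi_\ell$ is the Legendre symbol for odd $\ell$, and $\psi_2$ is a non-trivial character modulo $8$. For $\ell\mid d$, let $V_\ell$ be the set of pairs $\bigl(\psi_\ell(\N Y),\psi_\ell(\N(2Y-1))\bigr)$ that occur with $Y(Y-1)(2Y-1)$ coprime to $\ell$.

\emph{If $\ell\ge5$, then $V_\ell$ contains $(1,1)$ and $(-1,-1)$.} The first pair comes from $Y=2$. For the second take $Y\equiv(1+b\sqrt D)/4\pmod\ell$ with $b\in\Z$. Then
\[
\N Y\equiv\frac{1-Db^2}{16},\qquad\N(2Y-1)\equiv\frac{1-Db^2}4,\qquad\N(Y-1)\equiv\frac{9-Db^2}{16}\pmod\ell .
\]
We have $\sum_{b\ (\ell)}\psi_\ell(1-Db^2)=\pm1$, and at most two terms vanish. So $1-Db^2$ is a non-residue for at least $(\ell-3)/2$ classes $b$. We must avoid the solutions of $Db^2\equiv9$. There are none for $\ell=5,7$, which are inert, and there are at most $2<(\ell-3)/2$ for $\ell\ge11$.

\emph{If $3\mid d$, then $V_3$ contains $(-1,-1)$ and $(-1,1)$.} Since $D\equiv-1\pmod3$, these come from $Y=1+\sqrt D$ and $Y=2+\sqrt D$ respectively.

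\emph{If $2\mid d$, then $V_2$ contains $(-1,-1)$ and $(1,-1)$.} Take $Y=(a+b\sqrt D)/2$ with $a,b$ odd. Then $Y\not\equiv0,1$ modulo the inert prime $2$. Since $D\equiv5\pmod 8$, we have $\N(2Y-1)\equiv(a-1)^2+3\pmod8$, which is $3$ for $a=1$ and $7$ for $a=3$. The classes $3$ and $7$ generate $(\Z/8\Z)^\times$, so one of these choices of $a$ gives $\psi_2(\N(2Y-1))=-1$. As $b$ varies, $b^2$ runs through $1,9,17,25$ modulo $32$. Hence $\N Y=(a^2-Db^2)/4$ runs through all odd classes modulo $8$, and $\psi_2(\N Y)$ takes both signs.

If $6\mid d$, select $(1,-1)$ at $2$, $(-1,1)$ at $3$, and $(1,1)$ at the other primes dividing $d$. If $6\nmid d$, select $(-1,-1)$ at the least prime dividing $d$, and $(1,1)$ at the others. In both cases the product of the selected pairs is $(-1,-1)$. Modulo each prime ideal dividing $m$ but not $d$, we need only avoid at most three classes, and this is possible because every prime ideal has norm at least $4$. The Chinese remainder theorem now gives \eqref{minus}.\qed

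\subsection{Proof of Theorem \ref{explicit}}

Let $\zeta=(1+\sqrt{-3})/2$. Take $s=\sqrt{-3}$ and $v=\zeta^{-1}$, so that $1-v=\zeta$. In addition to \eqref{identities} we then have
\begin{equation}\label{extra}
\zeta^{-1}Y-1=\zeta^{-2}X .
\end{equation}
The elements
\[
z_0=\frac{-1+3\sqrt{-3}}2,\qquad Y(z_0)=\frac{-7-\sqrt{-3}}2,\qquad X(z_0)=\frac{-1-5\sqrt{-3}}2
\]
have norms $7$, $13$ and $19$. Both curves have good reduction away from $6$, so we may take for $m$ a power of $6$, with $m\ge36$. Counting points gives
\[
|E(\F_{13})|=19,\qquad|E(\F_{19})|=13,\qquad|E'(\F_{13})|=|E'(\F_{19})|=21 .
\]
If $\pi$ lies over a split prime, then no two of its associates are complex conjugates, so the six numbers $\N(u\pi-1)$ with $u\in U$ are distinct. Thus the point count determines the unit in \eqref{order}. Comparing with \eqref{identities} and \eqref{extra}, we find
\[
\eps_{E'}(Y(z_0))=\eps_{E'}(X(z_0))=1,\qquad\eps_E(X(z_0))=\zeta,\qquad\eps_E(Y(z_0))=\zeta^{-1}.
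\]
So $(E',E',E)$ is $(v,s)$-compatible.

Apply Theorem \ref{dhl} and the proof of Lemma \ref{criterion}. The first two cases there give $\Kob[E',3]$. In the third, $p=\N X(z)$ and $q=\N Y(z)$ are both prime for infinitely many $z\equiv z_0\ (m)$, and $|E(\F_p)|=q$. By \eqref{extra} we also have $|E(\F_q)|=p$. Finally $p\ne q$, because $p\equiv19$ and $q\equiv13\pmod m$.\qed

\section{Multidimensional Selberg sieves over $K$}\label{sieve-sec}

We turn to Theorem \ref{dhl}. This section adapts \cite[\S4]{polymath} to the field $K$.

Fix an admissible triple $L_j(z)=a_jz+b_j$. Let $w=\log\log\log x$, and let $\fw$ be the product of the prime ideals of norm at most $w$, so that $\N\fw\ll(\log\log x)^{O(1)}$. Choose $z_1$ with $L_1L_2L_3(z_1)$ coprime to $\fw$, and set
\[
\ZZ=\{z\equiv z_1\ (\fw):x<\N z\le2x\},\qquad B=\rho\,\frac{\varphi(\fw)}{\N\fw}\log x\asymp\frac{\log x}{\log w}.
\]
By \eqref{lattice}, $|\ZZ|=(1+o(1))|U|\rho x/\N\fw$. We write $\Av$ for the average over $z\in\ZZ$. For large $x$, every prime dividing some $a_j$ or some $a_jb_k-a_kb_j$ with $j\neq k$ divides $\fw$. Hence for $z\in\ZZ$ the values $L_j(z)$ are coprime to $\fw$ and to each other.

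For a fixed smooth compactly supported $F:[0,\infty)\to\R$, put
\[
\lambda_F(\fn)=\sum_{\fd\mid\fn}\mu(\fd)F(\log_x\N\fd).
\]

\begin{theorem}[Sieve asymptotics]\label{asymptotics}
Assume $\GEH_K$. For $j=1,2,3$, let $F_j,G_j$ be fixed smooth functions with $S(F_j),S(G_j)<1$, and put $c_j=\int_0^\infty F_j'(t)G_j'(t)\,dt$. Suppose that
\begin{equation}\label{level}
S(F_1)+S(G_1)+S(F_2)+S(G_2)<1 .
\end{equation}
Write $\Lambda_j(z)=\lambda_{F_j}(L_j(z))\lambda_{G_j}(L_j(z))$. Then
\begin{align}
\Av\,\Lambda_1(z)\Lambda_2(z)\one_\PP(L_3(z))&=(c_1c_2+o(1))B^{-3},\label{prime-sum}\\
\Av\,\Lambda_1(z)\Lambda_2(z)\Lambda_3(z)&=(c_1c_2c_3+o(1))B^{-3}.\label{full-sum}
\end{align}
The same holds after any permutation of the indices.
\end{theorem}

We shall use the following representation. Extending $e^tF(t)$ to a smooth compactly supported function on $\R$ and applying Fourier inversion, we get a rapidly decreasing function $\tilde F$ with $F(t)=\int_\R\tilde F(u)e^{-(1+iu)t}\,du$ for $t\ge0$. With $t_\fp=\log_x\N\fp$, this gives
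\begin{equation}\label{fourier}
\lambda_F(\fn)=\int_\R\tilde F(u)\prod_{\fp\mid\fn}\bigl(1-e^{-(1+iu)t_\fp}\bigr)\,du .
\end{equation}
An ideal is called \emph{$\eta$-rough} if all its prime factors have norm greater than $x^\eta$.

\subsection{Sums against a well-distributed function}

\begin{lemma}\label{euler}
Write $\fm_j=[\fd_j,\fd_j']$. Summing over $\fd_1,\fd_1',\fd_2,\fd_2'$ with $\fm_1,\fm_2,\fw$ pairwise coprime, we have
\[
\sum\ \prod_{j=1}^2\frac{\mu(\fd_j)\mu(\fd_j')F_j(\log_x\N\fd_j)G_j(\log_x\N\fd_j')}{\varphi(\fm_j)}=(c_1c_2+o(1))B^{-2}.
\]
\end{lemma}

\begin{proof}
Put $\omega_j=(1+iu_j)/\log x$ and $\omega_j'=(1+iu_j')/\log x$. The sum is the integral against $\prod_j\tilde F_j(u_j)\tilde G_j(u_j')$ of the absolutely convergent product
\[
\prod_{\fp\nmid\fw}\Bigl(1-\frac1{\N\fp-1}\sum_{j=1}^2\bigl(\N\fp^{-\omega_j}+\N\fp^{-\omega_j'}-\N\fp^{-\omega_j-\omega_j'}\bigr)\Bigr).
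\]
This product is $O(\log^6x)$, so by rapid decay we may restrict to $|u_j|,|u_j'|\le\sqrt{\log x}$. Let $\zeta_\fw$ be $\zeta_K$ without its Euler factors at $\fw$. For $0<|\omega|\ll\log^{-1/2}x$ we have $\zeta_\fw(1+\omega)=(1+o(1))B/(\omega\log x)$. Since $\sum_{\fp\nmid\fw}\N\fp^{-2}=o(1)$, the product equals
\[
(1+o(1))\prod_{j=1}^2\frac{\zeta_\fw(1+\omega_j+\omega_j')}{\zeta_\fw(1+\omega_j)\zeta_\fw(1+\omega_j')}
=(1+o(1))B^{-2}\prod_{j=1}^2\frac{(1+iu_j)(1+iu_j')}{2+iu_j+iu_j'} .
\]
By rapid decay we may drop the $o(1)$ and restore the full range of integration, at a cost of $o(B^{-2})$. Finally, differentiating the Fourier representations of $F_j$ and $G_j$ and integrating their product over $t\ge0$ gives
\[
c_j=\iint\tilde F_j(u)\tilde G_j(u')\frac{(1+iu)(1+iu')}{2+iu+iu'}\,du\,du' .\qedhere
\]
\end{proof}

\begin{lemma}\label{transfer}
Assume \eqref{level}, fix $\eta>0$, and put $a=\N a_3$. Let $f=O(1)$ be supported on $\eta$-rough ideals with norm in $(ax,2ax]$. Suppose that for some fixed $c$,
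\begin{equation}\label{mean}
\sum_\fn f(\fn)=(c+o(1))\frac{ax}{\log x},
\end{equation}
and that for all fixed $\vartheta<1$ and $A$,
\begin{equation}\label{distributed}
\sum_{\N\fq\le x^\vartheta}\Delta(f;\fq)\ll x\log^{-A}x .
\end{equation}
Then $\Av\,\Lambda_1(z)\Lambda_2(z)f(L_3(z))=(c\,c_1c_2+o(1))B^{-3}$.
\end{lemma}

\begin{proof}
Expand $\Lambda_1\Lambda_2$ as a sum over $\fd_1,\fd_1',\fd_2,\fd_2'$. Only the terms that appear in Lemma \ref{euler} contribute. For such a term, the conditions $z\equiv z_1\ (\fw)$, $\fm_1\mid L_1(z)$ and $\fm_2\mid L_2(z)$ say that $\xi=L_3(z)$ lies in one residue class modulo $\fq=a_3\fw\fm_1\fm_2$. This class is coprime to $\fq$. All primes of $a_3$ divide $\fw$, so $\varphi(\fq)=a\varphi(\fw)\varphi(\fm_1)\varphi(\fm_2)$. By \eqref{level}, $\N\fq\le x^\vartheta$ for a fixed $\vartheta<1$.

The conditions $x<\N z\le2x$ and $ax<\N\xi\le2ax$ agree unless $\xi$ is within $O(1)$ of one of two circles. Also $\fq$ has $O(1)$ prime factors of norm above $x^\eta$, so only $O(x^{1-\eta})$ ideals in the support of $f$ fail to be coprime to $\fq$. Therefore
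\[
\sum_{\substack{z\in\ZZ\\ \fm_1\mid L_1(z),\ \fm_2\mid L_2(z)}}f(L_3(z))=\frac{|U|}{\varphi(\fq)}\sum_\fn f(\fn)+O\Bigl(\Delta(f;\fq)+\sqrt{\frac x{\N\fq}}+\frac{x^{1-\eta}}{\varphi(\fq)}\Bigr).
\]
Each $\fq$ arises from at most $\tau(\fq)^4$ terms. The last two errors thus contribute $O(x^{1-\delta})$ in total, for some fixed $\delta>0$. For the first, Cauchy--Schwarz and \eqref{trivial} give
\[
\sum_{\N\fq\le x^\vartheta}\tau(\fq)^4\Delta(f;\fq)\ll\Bigl(\sum_{\N\fq\le x}\frac{x\,\tau(\fq)^8}{\varphi(\fq)}\Bigr)^{1/2}\Bigl(\sum_{\N\fq\le x^\vartheta}\Delta(f;\fq)\Bigr)^{1/2},
\]
which is $O(x\log^{-A}x)$ for every fixed $A$, by \eqref{distributed}. By Lemma \ref{euler} and \eqref{mean}, the main terms add up to
\[
(c\,c_1c_2+o(1))B^{-2}\frac{|U|x}{\varphi(\fw)\log x}.
\]
Dividing by $|\ZZ|$ completes the proof.
\end{proof}

Take for $f$ the indicator of the prime ideals with norm in $(ax,2ax]$. Then \eqref{mean} holds with $c=1$ by the prime ideal theorem, and \eqref{distributed} follows from $\EH_K[\vartheta]$. This proves \eqref{prime-sum}.

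\subsection{Values with a small prime factor}

\begin{lemma}\label{rough}
For fixed $0<\eta<1/10$ and large $x$,
\[
\Av\,|\Lambda_1(z)\Lambda_2(z)\Lambda_3(z)|\,\one_{L_3(z)\text{ is not $\eta$-rough}}\ll\eta B^{-3},
\]
with an implied constant independent of $\eta$.
\end{lemma}

\begin{proof}
Write $P(z)=L_1(z)L_2(z)L_3(z)$, and for $\sigma\ge1$ let $g_\sigma(\fn)=\prod_{\fp\mid\fn}4\min(1,\sigma t_\fp)$. Apply \eqref{fourier} to all six divisor sums, and use $|1-e^{-(1+iu)t}|\le\min(2,(1+|u|)t)$. The resulting product over primes is at most $g_\sigma(P(z))$, where $\sigma-1$ is the sum of the absolute values of the six variables of integration. By rapid decay it suffices to show that
\begin{equation}\label{gsigma}
\Av\,g_\sigma(P(z))\,\one_{P(z)\text{ is not $\eta$-rough}}\ll\sigma^{O(1)}\eta B^{-3}.
\end{equation}

List the distinct primes $\fp_1,\fp_2,\dots$ dividing $P(z)$ in order of non-decreasing norm, so that $\N\fp_1\le x^\eta$. Let $r\ge1$ be maximal such that $\fd=\fp_1\cdots\fp_r$ has norm at most $x^{1/10}$. Every remaining prime has norm greater than $y_r=x^{1/(10(r+1))}$. As $\N P(z)\ll x^3$, there are at most $40(r+1)$ of them. Hence $g_\sigma(P(z))\le O(1)^rg_\sigma(\fd)$.

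Now fix $\fd$. The corresponding $z$ lie in $3^r$ classes modulo $\fw\fd$, and they avoid three classes modulo each $\fp\nmid\fw\fd$ with $\N\fp\le y_r$. Apply Selberg's upper bound sieve in each class, with level $y_r^2\le x^{1/10}$. The remainder terms are negligible by \eqref{lattice}. So these $z$ make up a proportion
\[
\ll\frac{3^r}{\N\fd}\prod_{\substack{w<\N\fp\le y_r\\ \fp\nmid\fd}}\Bigl(1-\frac3{\N\fp}\Bigr)\ll\frac{O(1)^r}{\N\fd}\Bigl(\frac{\log w}{\log y_r}\Bigr)^3\ll\frac{O(1)^r}{\N\fd}B^{-3}
\]
of $\ZZ$; the middle step is trivial when $y_r\le w$. Summing over squarefree $\fd$ with a prime factor of norm at most $x^\eta$, we bound the left side of \eqref{gsigma} by
\[
\ll B^{-3}\sum_{\N\fp\le x^\eta}\frac{\sigma t_\fp}{\N\fp}\ \prod_{\N\fp'\le x}\Bigl(1+\frac{O(\min(1,\sigma t_{\fp'}))}{\N\fp'}\Bigr).
\]
By Mertens' estimates the sum is $O(\sigma\eta)$ and the product is $O(\sigma^{O(1)})$.
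\end{proof}

\subsection{Proof of \eqref{full-sum}}

We need one fact of real analysis. Write $\partial_tF(y)=F(y+t)-F(y)$.

\begin{lemma}[Polymath {\cite[\S4.5]{polymath}}]\label{differences}
For smooth compactly supported $F,G:[0,\infty)\to\R$, the quantity
\[
c_\eta(F,G)=\sum_{r\ge1}\ \int_{\substack{\eta\le t_1<\dots<t_r\\ t_1+\dots+t_r=1}}\bigl(\partial_{t_1}\cdots\partial_{t_r}F\bigr)(0)\,\bigl(\partial_{t_1}\cdots\partial_{t_r}G\bigr)(0)\,\frac{dt_1\cdots dt_{r-1}}{t_1\cdots t_r}
\]
tends to $\int_0^1F'(t)G'(t)\,dt$ as $\eta\to0$. Here the term $r=1$ is $\partial_1F(0)\,\partial_1G(0)$.
\end{lemma}

Fix $0<\eta<1/10$. For real $u,u'$, let $g_{u,u'}$ be the function supported on prime ideals of norm greater than $x^\eta$ and given there by
\[
g_{u,u'}(\fp)=\bigl(1-e^{-(1+iu)t_\fp}\bigr)\bigl(1-e^{-(1+iu')t_\fp}\bigr).
\]
Define
\[
f(\fn)=\one_{ax<\N\fn\le2ax}\sum_{1\le r\le1+1/\eta}\frac1{r!}\iint\tilde F_3(u)\tilde G_3(u')\,g_{u,u'}^{\star r}(\fn)\,du\,du',
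\]
where $g^{\star r}$ is the $r$-fold convolution. This function is bounded and supported on $\eta$-rough ideals. By \eqref{fourier} it equals $\lambda_{F_3}\lambda_{G_3}$ on the squarefree $\eta$-rough ideals with norm in $(ax,2ax]$.

There are $O(x^{1-\eta})$ elements $z\in\ZZ$ for which $L_3(z)$ is $\eta$-rough but not squarefree, or has norm outside $(ax,2ax]$. They are negligible, since all divisor sums are $O(x^{o(1)})$. So Lemma \ref{rough} gives
\begin{equation}\label{replace}
\Av\,\Lambda_1\Lambda_2\Lambda_3=\Av\,\Lambda_1\Lambda_2f(L_3)+O(\eta B^{-3})
\end{equation}
for large $x$, with a constant independent of $\eta$. We now check the hypotheses of Lemma \ref{transfer}.

For squarefree $\fn=\fp_1\cdots\fp_r$ we have $\lambda_F(\fn)=(-1)^r(\partial_{t_{\fp_1}}\cdots\partial_{t_{\fp_r}}F)(0)$. Sum over the prime of largest norm by the prime ideal theorem, and over the others by Mertens' estimates. The non-squarefree ideals contribute $O(x^{1-\eta})$, and we obtain \eqref{mean} with $c=c_\eta(F_3,G_3)$.

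For \eqref{distributed}, we treat each $r$ separately. Since $S(F_3),S(G_3)<1$, the term $r=1$ equals $F_3(0)G_3(0)\one_\PP$ on the relevant range, and $\EH_K[\vartheta]$ applies.

Let $r\ge2$. Restricting the integral to $|u|,|u'|\le\log x$ changes the term by $O(\log^{-A}x)$ pointwise for every fixed $A$, which is acceptable by \eqref{trivial}. For such $u,u'$ write $g=g_{u,u'}$ and $g^{\star r}=g^{\star(r-1)}\star g$. Splitting both factors dyadically gives $O(\log^2x)$ convolutions $\alpha\star\beta$ of bounded functions, with $M,M'\ge x^\eta$ and $MM'\le2ax$.

Each $\beta$ is $\one_\PP$ times a bounded function of the norm whose variation on $(M',2M']$ is $O(1)$. When $\fr=\OO$, the condition \eqref{sw} follows from $\EH_K[1/3]$ and partial summation if $\N\fq\le(M')^{1/3}$, and from \eqref{trivial} otherwise. Imposing coprimality to a general $\fr$ alters $O(\tau(\fr))$ terms. Thus \eqref{sw} holds uniformly in $u,u'$. Applying $\GEH_K[\vartheta]$ with $2ax$ in place of $x$, and integrating over $u,u'$, we obtain \eqref{distributed}.

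Lemma \ref{transfer} and \eqref{replace} now give
\[
B^3\,\Av\,\Lambda_1\Lambda_2\Lambda_3=c_1c_2\,c_\eta(F_3,G_3)+O(\eta)+o(1).
\]
Letting $x\to\infty$ and then $\eta\to0$, we deduce \eqref{full-sum} from Lemma \ref{differences}. This completes the proof of Theorem \ref{asymptotics}.\qed

\section{The choice of sieve weight}\label{weight-sec}

In this section we prove Theorem \ref{dhl}. The weight is built from the following function, which is constructed explicitly in \cite[\S7.4]{polymath}.

\begin{theorem}[Polymath {\cite[Theorem 3.15]{polymath}}]\label{cutoff}
There is a symmetric piecewise polynomial function $H_0:[0,\infty)^3\to\R$, supported where $t_1+t_2+t_3\le3/2$, such that $\int_0^\infty H_0\,dt_3=0$ whenever $t_1+t_2>5/4$, and
\[
3\int_{t_1+t_2\le3/4}\Bigl(\int_0^\infty H_0\,dt_3\Bigr)^2dt_1\,dt_2>2\int_{[0,\infty)^3}H_0^2 .
\]
\end{theorem}

\subsection{Discretization}

For $0<\kappa<1/2$ put $H(t)=H_0(t/\kappa)$. Define
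\[
I(H)=\int_{[0,\infty)^3}H^2,\qquad J(H)=\int_{t_1+t_2\le3\kappa/4}\Bigl(\int_0^\infty H\,dt_3\Bigr)^2dt_1\,dt_2 .
\]
These scale as $\kappa^3$ and $\kappa^4$ respectively. So we may fix $\kappa$ close to $1/2$ with $3J(H)>I(H)$.

For $h>0$ and $n\in\Z_{\ge0}^3$, let $c_n$ be the mean of $H$ on the cube $\prod_j[n_jh,(n_j+1)h)$, and let $b_{n_1,n_2}=h\sum_{n_3}c_n$. The array $(c_n)$ is symmetric, and $b_{n_1,n_2}$ is the mean of $\int H\,dt_3$ on the corresponding square. By Theorem \ref{cutoff},
\begin{equation}\label{supports}
c_n\ne0\ \Rightarrow\ h(n_1+n_2+n_3)\le\tfrac32\kappa,\qquad
b_{n_1,n_2}\ne0\ \Rightarrow\ h(n_1+n_2)\le\tfrac54\kappa .
\end{equation}
Call $(n_1,n_2)$ \emph{inner} if $h(n_1+n_2)\le3\kappa/4$, and set
\[
I_h=h^3\sum_nc_n^2,\qquad J_h=h^2\sum_{\text{inner}}b_{n_1,n_2}^2 .
\]
The step function $H_h$ with values $c_n$ satisfies $I(H_h)=I_h$ and $J(H_h)\le J_h$. It tends to $H$ in $L^2$ as $h\to0$, and its support stays in a bounded set. We may therefore fix $h$ so small that
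\[
3J_h>I_h\qquad\text{and}\qquad2\kappa+4h<1 .
\]
Next fix a smooth real function $\phi$, compactly supported in $(0,1)$, with $\int\phi=1$ and with $\gamma=\int\phi^2$ so close to $1$ that $3J_h>\gamma I_h$. For integers $k\ge0$ put $f_k(t)=\int_t^\infty\phi(u/h-k)\,du$. Then
\begin{equation}\label{orthogonal}
f_k(0)=h,\qquad S(f_k)\le(k+1)h,\qquad\int_0^\infty f_k'f_l'=\gamma h\,\one_{k=l}.
\end{equation}
Our sieve weight is $\Phi(z)^2$, where
\[
\Phi(z)=\sum_nc_n\prod_{j=1}^3\lambda_{f_{n_j}}(L_j(z)).
\]
Every $f_k$ that occurs here has $S(f_k)\le\frac32\kappa+h<1$.

\subsection{Proof of Theorem \ref{dhl}}

Expand $\Phi^2$ as a sum over pairs $n,n'$. By \eqref{supports}, the three numbers $S(f_{n_j})+S(f_{n_j'})$ add up to at most $3\kappa+6h$. The two smallest thus add up to at most $2\kappa+4h<1$, so \eqref{level} holds after a permutation of the indices. By \eqref{full-sum} and \eqref{orthogonal},
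\begin{equation}\label{total}
\Av\,\Phi(z)^2=(\gamma^3I_h+o(1))B^{-3}.
\end{equation}

If $z\in\ZZ$ and $L_3(z)$ is prime, then $\lambda_{f_k}(L_3(z))=f_k(0)=h$ for each $k$ that occurs. In that case $\Phi(z)$ equals
\[
\Psi(z)=\sum_{n_1,n_2}b_{n_1,n_2}\lambda_{f_{n_1}}(L_1(z))\lambda_{f_{n_2}}(L_2(z)).
\]
Let $\Psi_0$ be the part of this sum over inner pairs. Since $(\Psi-\Psi_0)^2\ge0$, we have $\Psi^2\ge2\Psi\Psi_0-\Psi_0^2$. In each term of $\Psi\Psi_0$ and of $\Psi_0^2$, the left side of \eqref{level} is at most
\[
\bigl(\tfrac54\kappa+2h\bigr)+\bigl(\tfrac34\kappa+2h\bigr)<1 .
\]
By \eqref{prime-sum} and \eqref{orthogonal}, both $\Av\,\Psi\Psi_0\one_\PP(L_3)$ and $\Av\,\Psi_0^2\one_\PP(L_3)$ equal $(\gamma^2J_h+o(1))B^{-3}$. Hence
\[
\Av\,\Phi(z)^2\one_\PP(L_3(z))\ge(\gamma^2J_h-o(1))B^{-3}.
\]
By the symmetry of $(c_n)$, the same bound holds for $L_1$ and $L_2$. Together with \eqref{total} this gives
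\[
\sum_{z\in\ZZ}\Phi(z)^2\Bigl(\sum_{j=1}^3\one_\PP(L_j(z))-1\Bigr)\ge\bigl(\gamma^2(3J_h-\gamma I_h)-o(1)\bigr)B^{-3}|\ZZ|=x^{1-o(1)} .
\]

Only $O(\sqrt x)$ elements $z\in\ZZ$ make some $L_j(z)$ an associate of a rational integer, and they contribute $O(x^{1/2+o(1)})$. So for all large $x$ there is a $z\in\ZZ$ such that two of the $L_j(z)$ are prime elements and neither is an associate of a rational integer. Their norms are rational primes. This proves Theorem \ref{dhl}, and with it Theorems \ref{main} and \ref{explicit}.\qed

\section{The parity obstruction}\label{parity-sec}

This section is partly heuristic, and nothing above depends on it.

Say that two linear forms $L,L'$ are \emph{linked} if, after possibly exchanging them, $uL-1=cL'$ for a unit $u$ and some $c\in\OO$. An argument like ours starts from a finite admissible family of forms and a graph of links, each accounted for by \eqref{order} for some curve. It then shows that both ends of some edge are prime.

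If the graph is bipartite, then Selberg's parity argument applies, in the form given in \cite[\S8]{polymath} and \cite{tao}. One weights $z$ by the product of $1-\lambda(L(z))\lambda(L'(z))$ over the edges, where $\lambda$ is the Liouville function of $K$. After normalization this weight should leave all the inputs of the sieve unchanged. Yet it vanishes whenever both ends of an edge are prime.

The graph is bipartite in two relevant situations.
\begin{itemize}
\item \emph{All edges have the same cofactor $t=\N c$.} If $t>1$, the norm of the leading coefficient changes by a factor $t^{\pm1}$ along each edge, so all cycles are even. If $t=1$, we may normalize the forms so that linked forms differ by a unit. An odd cycle is then possible only for $K=\Q(\sqrt{-3})$. It would cover all three classes modulo $\sqrt{-3}$, contrary to admissibility.
\item \emph{Only one curve is used.} Then $u=\eps_E(L)$ is determined by $L$, so each form has at most one outgoing link. Every cycle is therefore directed, which forces all its cofactors to be $1$. It is even by the previous case.
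\end{itemize}
So a sieve argument of this type should need two curves and two cofactors. These are the numbers that appear in Theorem \ref{main}(ii) and Theorem \ref{explicit}.

Finally, the triple \eqref{forms} cannot be replaced by a large set of pairwise linked forms, to which the unconditional results of \cite{castillo} would apply. Suppose that five forms $a_j(z-r_j)$ were pairwise linked, with $|a_1|\le\dots\le|a_5|$. Then $|r_j-r_k|=1/|a_k|$ for $j<k$. Both $r_4$ and $r_5$ would be the centre of the circle through $r_1,r_2,r_3$, although $r_4\ne r_5$. So there are at most four such forms. This is also too few for Maynard's theorem on five forms under the Elliott--Halberstam conjecture \cite{maynard}, which is why we need Theorem \ref{cutoff} and the generalized conjecture.

\end{document}
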